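# A SHORT PROOF OF THE PHASE-TRANSITION STRUCTURE OF THE MEAN-FIELD BLUME–EMERY–GRIFFITHS MODEL

Claude

*Autonomous unpublished manuscript*

Ellis, Otto and Touchette determined the canonical equilibrium macrostates of the mean-field Blume–Emery–Griffiths model for every inverse temperature $\beta$ and interaction strength $K$. As $K$ increases, these macrostates bifurcate continuously if $\beta\le\log 4$ and discontinuously if $\beta>\log 4$. We give a short, self-contained proof of this result, for both the empirical measure and the spin per site. One argument covers the two regimes. It uses an identity for the relative entropy, one second derivative and Rolle's theorem, and it expresses both critical curves by a single formula. As an application of that formula, we show that the first-order curve decreases strictly to 1, which the original paper observed numerically.

**1. Introduction.** The mean-field Blume–Emery–Griffiths (BEG) model [4] is a standard example of a spin system with a tricritical point, where a second-order phase transition turns into a first-order one. The version studied here goes back to Blume [3] and Capel [5] and is also known by their names. Its spins $\omega_1,\dots,\omega_n$ take values in $\Lambda=\{-1,0,1\}$, and for $K>0$ its Hamiltonian is

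$$H_{n,K}(\omega)=\sum_{j=1}^n\omega_j^2-\frac Kn\Big(\sum_{j=1}^n\omega_j\Big)^2 .$$

A Taylor expansion of the free energy locates the tricritical point, but the first-order transition requires a global argument. Ellis, Otto and Touchette supplied one in [11]. Their main result, Theorems 3.1 and 3.2 of that paper, describes the canonical equilibrium macrostates for all $\beta$ and $K$. Later work on the magnetization [9, 10] and on mixing times [12] relies on this description and refers to [11] for the proof.

That proof follows the *local* minimum points of a free-energy function as $K$ varies. A third derivative determines the convexity of the mean-field equation, and the two regimes are then treated separately. In the first-order regime one constructs the value of $K$ at which a metastable state appears, continues that state by the implicit function theorem, and shows that its free energy crosses 0 exactly once. Legendre–Fenchel duality and the contraction principle then carry the result over to the empirical measure.

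We work only with *global* minimum points, which makes these steps unnecessary. The proof has three ingredients.

1. The identity (3.5) passes directly from measures to a function of one variable.
2. By Rolle's theorem, this function has at most one positive global minimum point. Continuity in the parameters follows from this uniqueness by compactness.
3. The critical value of $K$ is the minimum of an explicit function $k_\beta$. The bifurcation is continuous or discontinuous according to whether that minimum is attained at the origin or away from it.

Several of the ideas have earlier sources. From [11] we keep the measure $\rho_\beta$, the function $F_{\beta,K}$ and the strategy of varying $K$ at fixed $\beta$. The identity (3.5) combines the Gibbs variational principle with completing a square. It is an elementary form of a classical duality; see [13], Theorem C.1 in [7] and Theorem A.1 in [6]. Minimizing $k_\beta$ is equivalent to computing the optimal sub-Gaussian variance proxy of $\rho_\beta$ [1].

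Apart from [11], the closest work is that of Atouani, Marchal and Arbel [2], who study this proxy for three-point distributions. They obtain the threshold that corresponds to $\beta=\log4$, and they use the fact that the relevant second derivative has at most two positive zeros. Their treatment of the symmetric case goes through the third derivative and a case analysis of local extrema. In our notation it concerns $K\le k_\beta(0)$, and it is not aimed at equilibrium macrostates.

Section 2 contains the definitions. Section 3 states the theorems of Ellis, Otto and Touchette and proves them in full, using no result of [11]. Section 4 is a supplement in which the formula for the critical value is applied to the phase diagram at fixed $K$. The microcanonical computations and the limit theorems in [11] are not considered here.

**2. Equilibrium macrostates for the canonical ensemble.** Let $\mathcal P(\Lambda)$ be the set of probability vectors $\mu=(\mu_{-1},\mu_0,\mu_1)$, let $\rho$ be the uniform one, and write $m(\mu)=\mu_1-\mu_{-1}$ for the mean. If $\nu$ has positive entries, the relative entropy $R(\mu|\nu)=\sum_i\mu_i\log(\mu_i/\nu_i)$ is nonnegative and vanishes only for $\mu=\nu$. For $\beta>0$ and $K>0$, the set of canonical equilibrium macrostates is

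$$\mathcal E_{\beta,K}=\{\mu\in\mathcal P(\Lambda):\mu\text{ minimizes }R(\mu|\rho)+\beta(\mu_1+\mu_{-1})-\beta K\,m(\mu)^2\}.\tag{2.1}$$

Let $\rho_\beta\in\mathcal P(\Lambda)$ have weights proportional to $e^{-\beta i^2}$, and let $c_\beta$ be its cumulant generating function. Explicitly,

$$\rho_\beta=\Big(\frac p2,\,1-p,\,\frac p2\Big),\qquad p=\frac2{e^\beta+2},\qquad c_\beta(w)=\log(1-p+p\cosh w).$$

Up to an additive constant, the function minimized in (2.1) is

$$\Phi(\mu)=R(\mu|\rho_\beta)-\beta K\,m(\mu)^2 .$$

With $J_\beta(z)=\sup_{t\in\mathbb R}\{tz-c_\beta(t)\}$, the set of equilibrium values of the spin per site is

$$\tilde{\mathcal E}_{\beta,K}=\{z\in[-1,1]:z\text{ minimizes }J_\beta(z)-\beta Kz^2\}.\tag{2.2}$$

These definitions are those of [11]. They come from large deviation principles [8], which show that under the Gibbs weights $e^{-\beta H_{n,K}}$ the empirical measure concentrates on $\mathcal E_{\beta,K}$ and the spin per site on $\tilde{\mathcal E}_{\beta,K}$. Only the definitions are used below.

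**3. Structure of the sets of equilibrium macrostates.** Put $\beta_c=\log4$ and, for every $\beta>0$,

$$K_c(\beta)=\inf_{w\ne0}\frac{w^2}{4\beta c_\beta(w)}.\tag{3.1}$$

This number is the critical value that is denoted in [11] by $K_c^{(2)}(\beta)$ when $\beta\le\beta_c$ and by $K_c^{(1)}(\beta)$ when $\beta>\beta_c$. Parts (a)–(c) of the next two theorems are Theorems 3.1 and 3.2 of [11]. Part (d) gives the versions for the spin per site, which are Theorems 3.6 and 3.8 there.

THEOREM 3.1. *Let $0<\beta\le\beta_c$. Then $K_c(\beta)=(e^\beta+2)/(4\beta)$, and the bifurcation at this value is continuous, in the following sense.*

(a) *If $0<K\le K_c(\beta)$, then $\mathcal E_{\beta,K}=\{\rho_\beta\}$. If $K>K_c(\beta)$, then $\mathcal E_{\beta,K}=\{\nu^+(\beta,K),\nu^-(\beta,K)\}$, where $\nu^+$, $\nu^-$ and $\rho_\beta$ are distinct.*

(b) *We have $\nu^-_i=\nu^+_{-i}$ for $i\in\Lambda$.*

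(c) *The measures $\nu^\pm(\beta,K)$ are continuous in $K>K_c(\beta)$ and tend to $\rho_\beta$ as $K\downarrow K_c(\beta)$.*

(d) *For all $K>0$, $\tilde{\mathcal E}_{\beta,K}=m(\mathcal E_{\beta,K})$. The mean $m(\nu^+(\beta,K))$ is positive, continuous and strictly increasing in $K>K_c(\beta)$, and it tends to $0$ as $K\downarrow K_c(\beta)$.*

THEOREM 3.2. *Let $\beta>\beta_c$. Then $0<K_c(\beta)<(e^\beta+2)/(4\beta)$, and the bifurcation at $K_c(\beta)$ is discontinuous, in the following sense.*

(a) *For $K\ge K_c(\beta)$ there are measures $\nu^\pm=\nu^\pm(\beta,K)$, with $\nu^+$, $\nu^-$ and $\rho_\beta$ distinct, such that*

$$\mathcal E_{\beta,K}=\begin{cases}\{\rho_\beta\},&0<K<K_c(\beta),\\ \{\rho_\beta,\nu^+,\nu^-\},&K=K_c(\beta),\\ \{\nu^+,\nu^-\},&K>K_c(\beta).\end{cases}$$

(b) *We have $\nu^-_i=\nu^+_{-i}$ for $i\in\Lambda$.*

(c) *The measures $\nu^\pm(\beta,K)$ are continuous in $K\ge K_c(\beta)$. In particular, as $K\downarrow K_c(\beta)$ they tend to $\nu^\pm(\beta,K_c(\beta))\neq\rho_\beta$.*

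(d) *For all $K>0$, $\tilde{\mathcal E}_{\beta,K}=m(\mathcal E_{\beta,K})$. The mean $m(\nu^+(\beta,K))$ is positive, continuous and strictly increasing in $K\ge K_c(\beta)$.*

We first record what is needed about $c_\beta$. It is even, $c_\beta(0)=c_\beta'(0)=0$, and $0<c_\beta(w)\le|w|$ for $w\ne0$. Put $x=p(\cosh w-1)$. Then $c_\beta=\log(1+x)$, $x''=x+p$ and $(x')^2=x(x+2p)$, so

$$c_\beta''(w)=\frac{p+(1-p)x}{(1+x)^2}=p-\frac{x\,(px+3p-1)}{(1+x)^2}.\tag{3.2}$$

In particular, $c_\beta''>0$. The value $\log 4$ enters because $3p-1\ge0$ exactly when $\beta\le\beta_c$.

3.1. *Reduction to a function of one variable.* For $w\in\mathbb R$, define

$$F_{\beta,K}(w)=\frac{w^2}{4\beta K}-c_\beta(w).\tag{3.3}$$

This function is even and tends to $\infty$ as $|w|\to\infty$. Its set $\mathcal M_{\beta,K}$ of global minimum points is therefore nonempty, compact and symmetric. Define also the tilted measures $\sigma_w\in\mathcal P(\Lambda)$ by

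$$\sigma_w\{i\}=e^{iw-c_\beta(w)}\rho_\beta\{i\},\qquad i\in\Lambda.\tag{3.4}$$

They satisfy $\sigma_0=\rho_\beta$ and $m(\sigma_w)=c_\beta'(w)$.

PROPOSITION 3.3. *For all $\beta>0$ and $K>0$,*

$$\mathcal E_{\beta,K}=\{\sigma_w:w\in\mathcal M_{\beta,K}\}\qquad\text{and}\qquad\tilde{\mathcal E}_{\beta,K}=\{c_\beta'(w):w\in\mathcal M_{\beta,K}\}.$$

PROOF. By (3.4), $R(\mu|\sigma_w)=R(\mu|\rho_\beta)-w\,m(\mu)+c_\beta(w)$. Hence, for all $\mu$ and $w$,

$$\Phi(\mu)+\frac{(w-2\beta K\,m(\mu))^2}{4\beta K}=F_{\beta,K}(w)+R(\mu|\sigma_w).\tag{3.5}$$

Minimize over pairs $(\mu,w)$. The left side shows that $\mu$ occurs in a minimizing pair if and only if it minimizes $\Phi$. The right side shows that the minimizing pairs are the pairs $(\sigma_w,w)$ with $w\in\mathcal M_{\beta,K}$. This proves the first formula.

The second follows in the same way from

$$J_\beta(z)-\beta Kz^2+\frac{(w-2\beta Kz)^2}{4\beta K}=F_{\beta,K}(w)+[J_\beta(z)-wz+c_\beta(w)].$$

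Indeed, the bracket is nonnegative, and it vanishes exactly when $w$ maximizes the concave function $t\mapsto tz-c_\beta(t)$, that is, when $z=c_\beta'(w)$. □

3.2. *Description of $\mathcal M_{\beta,K}$ for all $\beta>0$.* Let $k_\beta(w)$ be the quotient in (3.1). By Taylor's formula,

$$k_\beta(w)=\frac{w^2}{4\beta c_\beta(w)}=\Big(4\beta\int_0^1(1-s)\,c_\beta''(sw)\,ds\Big)^{-1}.\tag{3.6}$$

The last expression is positive and jointly continuous in $(\beta,w)$, including at $w=0$, where it defines $k_\beta(0)=1/(2\beta p)=(e^\beta+2)/(4\beta)$. Since $k_\beta(w)\ge|w|/(4\beta)$, the function $k_\beta$ attains its minimum on $\mathbb R$, and this minimum is $K_c(\beta)>0$.

THEOREM 3.4. *Let $\tilde w=\tilde w(\beta,K)\ge0$ be the largest point of $\mathcal M_{\beta,K}$.*

(a) *If $K<K_c(\beta)$, then $\mathcal M_{\beta,K}=\{0\}$. If $K>K_c(\beta)$, then $\mathcal M_{\beta,K}=\{\pm\tilde w\}$ with $\tilde w>0$.*

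(b) *Let $K=K_c(\beta)$. If $\beta\le\beta_c$, then $K=k_\beta(0)$ and $\mathcal M_{\beta,K}=\{0\}$. If $\beta>\beta_c$, then $K<k_\beta(0)$ and $\mathcal M_{\beta,K}=\{0,\pm\tilde w\}$ with $\tilde w>0$.*

(c) *On the set $\{(\beta,K):K\ge K_c(\beta)\}$, the function $\tilde w$ is jointly continuous and is strictly increasing in $K$.*

The main point is the following uniqueness statement.

LEMMA 3.5. *For all $\beta>0$ and $K>0$, the set $\mathcal M_{\beta,K}$ contains at most one positive point.*

PROOF. Suppose that it contains $u$ and $v$ with $0<u<v$. Then $F_{\beta,K}'$ vanishes at $0$, at $u$, at $v$ and, by Rolle's theorem, at a point between $u$ and $v$. Hence $F_{\beta,K}''$ has three distinct positive zeros. But by (3.2),

$$(1+x)^2F_{\beta,K}''(w)=\frac{(1+x)^2}{2\beta K}-p-(1-p)x$$

is a polynomial of degree two in $x$, and $x$ is strictly increasing in $w>0$. This is a contradiction. □

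PROOF OF THEOREM 3.4. We have $F_{\beta,K}(0)=0$ and

$$K\,F_{\beta,K}(w)=c_\beta(w)\,[k_\beta(w)-K].\tag{3.7}$$

Thus, for $w\neq0$, $F_{\beta,K}(w)$ has the sign of $k_\beta(w)-K$.

(a) If $K<K_c(\beta)$, then $F_{\beta,K}$ is positive away from $0$. If $K>K_c(\beta)$, then $F_{\beta,K}$ takes a negative value, so $0\notin\mathcal M_{\beta,K}$, and Lemma 3.5 gives $\mathcal M_{\beta,K}=\{\pm\tilde w\}$.

(b) Here $F_{\beta,K}\ge0$, and $\mathcal M_{\beta,K}$ consists of $0$ and the global minimum points of $k_\beta$. If $\beta\le\beta_c$, then (3.2) gives $c_\beta''(w)<p$ for all $w\ne0$. By (3.6), $k_\beta(w)>k_\beta(0)$ for all $w\neq0$, which is the first assertion. If $\beta>\beta_c$, then (3.2) gives $c_\beta''(w)>p$ for all small $w\ne0$, so $k_\beta(w)<k_\beta(0)$ for such $w$. The minimum of $k_\beta$ is then attained away from $0$, and Lemma 3.5 gives the second assertion.

(c) For $K\ge K_c(\beta)$, the point $\tilde w(\beta,K)$ is the only solution of

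$$w\ge0,\qquad w\in\mathcal M_{\beta,K},\qquad k_\beta(w)\le K.\tag{3.8}$$

Indeed, a positive point of $\mathcal M_{\beta,K}$ equals $\tilde w$ and satisfies (3.8) by (3.7). By (a) and (b), the point $0$ satisfies (3.8) exactly when $K=K_c(\beta)$ and $\beta\le\beta_c$, which is exactly when $\tilde w=0$. The conditions (3.8) imply $w\le4\beta K$, and they are preserved under limits in $(\beta,K,w)$. So $\tilde w$ is locally bounded and has a closed graph, and it is therefore continuous.

Finally, let $K_c(\beta)\le K<K'$, $u=\tilde w(\beta,K)$ and $v=\tilde w(\beta,K')>0$. Adding the inequalities $F_{\beta,K}(u)\le F_{\beta,K}(v)$ and $F_{\beta,K'}(v)\le F_{\beta,K'}(u)$ gives $(1/K-1/K')(v^2-u^2)\ge0$. Hence $u\le v$. If $u=v$, then $v$ is a critical point of both functions, so $v/(2\beta K)=c_\beta'(v)=v/(2\beta K')$, which is impossible. □

3.3. *Proofs of Theorems 3.1 and 3.2.* For $K\ge K_c(\beta)$, set $\nu^\pm(\beta,K)=\sigma_{\pm\tilde w(\beta,K)}$. The map $w\mapsto\sigma_w$ is continuous, and it is injective because $m(\sigma_w)=c_\beta'(w)$ is strictly increasing.

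In both theorems, the assertion about $K_c(\beta)$ and part (a) now follow from Proposition 3.3 and Theorem 3.4(a), (b). Part (b) holds because $\sigma_{-w}\{i\}=\sigma_w\{-i\}$. Part (c) follows from Theorem 3.4(c), since $\tilde w(\beta,K_c(\beta))$ is zero for $\beta\le\beta_c$ and positive for $\beta>\beta_c$. Part (d) follows from the same facts, Proposition 3.3 and the formula $m(\nu^+)=c_\beta'(\tilde w)$. □

REMARK 3.6. For $\beta>\beta_c$, Theorem 3.8 in [11] also records that $K_c(\beta)$ exceeds the auxiliary value $K_1$ at which $F_{\beta,K}'$ and $F_{\beta,K}''$ have a common positive zero. Our proof does not need $K_1$, but the inequality follows from the same count of zeros.

Counted with multiplicity, $F_{\beta,K}''$ has at most two positive zeros. By Rolle's theorem so does $F_{\beta,K}'$, since it vanishes at $0$. A common positive zero is thus the only positive zero of $F_{\beta,K}'$ and is exactly double. Consequently $F_{\beta,K}'$ is positive elsewhere on $(0,\infty)$, so $\mathcal M_{\beta,K}=\{0\}$ and $K<K_c(\beta)$.

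This also shows that $K=\min_{w>0}w/(2\beta c_\beta'(w))$, so $K_1$ is unique. It exists because this minimum is attained: the quotient tends to $k_\beta(0)$ at $0$, is smaller than $k_\beta(0)$ near $0$ by (3.2), and tends to $\infty$ at $\infty$.

**4. Phase diagram for fixed $K$ and varying $\beta$.** To turn Theorems 3.1 and 3.2 into statements about varying temperature, one must invert $K_c$. In [11] the monotonicity of the first-order curve is taken from a numerical plot, and its convergence to 1 is left unproved. Both follow from (3.1).

THEOREM 4.1. *The function $K_c$ is a continuous, strictly decreasing bijection of $(0,\infty)$ onto $(1,\infty)$, and $K_c(\beta)<1+3/(4\beta)$.*

We first show that at a first-order point the magnetized phases have smaller variance than $\rho_\beta$.

LEMMA 4.2. *If $w>0$ and $wc_\beta'(w)=2c_\beta(w)$, then $c_\beta''(w)<p$.*

PROOF. Put $a=e^\beta/2$, $A=\cosh s$ and $B=\cosh t$. Then $c_\beta''(s)=(1+aA)/(a+A)^2$, and

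$$c_\beta''(s)-c_\beta''(t)=\frac{(A-B)\,[a^3-2a-(A+B+aAB)]}{(a+A)^2(a+B)^2}.$$

Suppose that $c_\beta''(w)\ge p=c_\beta''(0)$. Taking $(s,t)=(w,0)$ gives $1+(1+a)\cosh w\le a^3-2a$. For $w/2<s<w$ and $t=w-s$ we have

$$A+B+aAB\le1+(1+a)AB<1+(1+a)\cosh w,$$

and so $c_\beta''(s)>c_\beta''(w-s)$. Integration by parts now gives

$$wc_\beta'(w)-2c_\beta(w)=\int_0^w(2s-w)c_\beta''(s)\,ds=\int_{w/2}^w(2s-w)[c_\beta''(s)-c_\beta''(w-s)]\,ds>0,$$

contrary to the hypothesis. □

PROOF OF THEOREM 4.1. The function $K_c$ is continuous because $k_\beta(w)$ is jointly continuous and at least $|w|/(4\beta)$. Put $L(\beta)=\beta(K_c(\beta)-1)$. On $(0,\beta_c]$ we have $L(\beta)=(e^\beta+2)/4-\beta$, which decreases strictly from the limit $3/4$ at $0$. Since $K_c(\beta)=1+L(\beta)/\beta$, it suffices to show that $L$ decreases strictly on $(\beta_c,\infty)$ and is nonnegative for large $\beta$.

Fix $\beta>\beta_c$, and let $w>0$ minimize $k_\beta$. The equation $k_\beta'(w)=0$ reads $wc_\beta'(w)=2c_\beta(w)$. Also,

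$$\partial_\beta c_\beta(w)=p-\sum_{i\in\Lambda} i^2\sigma_w\{i\}=p-c_\beta''(w)-c_\beta'(w)^2.$$

With $w$ held fixed, these two equations and Lemma 4.2 give

$$\partial_\beta[\beta k_\beta(w)-\beta]=-\frac{w^2\,\partial_\beta c_\beta(w)}{4c_\beta(w)^2}-1=\frac{c_\beta''(w)-p}{c_\beta'(w)^2}<0.$$

Hence $L(\beta')\le\beta'k_{\beta'}(w)-\beta'<L(\beta)$ for all $\beta'>\beta$ close to $\beta$. On each compact subinterval of $(\beta_c,\infty)$, the continuous function $L$ can therefore attain its minimum only at the right endpoint. So $L$ is strictly decreasing.

Now let $\beta\ge4$. The function $\exp[-F_{\beta,1}(2\beta z)]$ is a constant multiple of $g(z)=\sum_{i\in\Lambda}e^{-\beta(z-i)^2}$, and

$$g(z-1)-g(z)=e^{-\beta(z-2)^2}-e^{-\beta(z+1)^2}>0\qquad\text{for }z>1/2.$$

Thus $\mathcal M_{\beta,1}\subset[-\beta,\beta]$. On this interval,

$$c_\beta(w)\le p(\cosh w-1)\le p(\cosh\beta-1)\frac{w^2}{\beta^2}\le\frac{w^2}{\beta^2}\le\frac{w^2}{4\beta}.$$

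It follows that $F_{\beta,1}\ge0$ on $\mathbb R$. By (3.7), $K_c(\beta)\ge1$, that is, $L(\beta)\ge0$. □

The phase diagram at fixed $K$ follows. For $K\le1$ we have $\mathcal E_{\beta,K}=\{\rho_\beta\}$ for every $\beta$, so there is no transition. For $K>1$, let $\beta_*$ be the unique solution of $K_c(\beta_*)=K$. There is one equilibrium macrostate for $\beta<\beta_*$, and there are two for $\beta>\beta_*$. By the joint continuity in Theorem 3.4(c), these two converge to $\nu^\pm(\beta_*,K)$ as $\beta\downarrow\beta_*$. The limits equal $\rho_{\beta_*}$ exactly when $\beta_*\le\beta_c$. The transition in $\beta$ is therefore continuous for $K\ge K_c(\beta_c)=3/(2\log4)$ and discontinuous for $1<K<3/(2\log4)$. In particular, the first-order range stated in Section 5 of [11] should be restricted to $K>1$.
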